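\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OK}{{\overline{K}}}
\newcommand{\oL}{{\overline{L}}}
\newcommand{\oM}{{\overline{M}}}
\newcommand{\oN}{{\overline{N}}}
\newcommand{\oP}{{\overline{P}}}
\newcommand{\oH}{{\overline{H}}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\tor}{{\mathrm{tor}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
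\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Geometric Bogomolov conjecture via branch divisors]{Geometric Bogomolov conjecture via branch divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the geometric Bogomolov conjecture, in every characteristic and transcendence degree, from the Hodge index theorem, Raynaud's uniformization and the purity of the branch locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper contains a short proof of the geometric Bogomolov conjecture, which is a theorem of Xie and Yuan \cite{XY22}. We treat divisors first. We then show that a counterexample of higher codimension would give a ramified cover of an abelian variety whose branch divisor is again a counterexample. The argument needs neither Yamaki's reduction theorem nor the Manin--Mumford conjecture.

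\subsection{Heights and special subvarieties}

Throughout, $K$ is the function field of a normal projective variety $S$ of positive dimension over an algebraically closed field $k$, and $\sM$ is an ample line bundle over $S$. A symmetric and ample line bundle $L$ over an abelian variety $A/\OK$ then determines a N\'eron--Tate height $\hat h:A(\OK)\to\RR_{\geq0}$. A subvariety $X$ of $A$ has \emph{dense small points} if, for each $\epsilon>0$, the points $x\in X(\OK)$ with $\hat h(x)<\epsilon$ are Zariski dense in $X$. The choices of $L$ and $(S,\sM)$ do not affect this condition.

A \emph{coset} in $A$ is a translate of an abelian subvariety, and a \emph{torsion subvariety} is a coset containing a torsion point. Write
$$\tr:A^{\OK/k}\otimes_k\OK\longrightarrow A$$
for the $\OK/k$-trace, that is, the universal homomorphism to $A$ from an abelian variety defined over $k$. Its kernel is finite (cf.\ \cite[\S6]{Con06}). The \emph{special} subvarieties of $A$ are those of the form
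$$\tr(Y\otimes_k\OK)+T,$$
where $Y$ is a subvariety of $A^{\OK/k}$ and $T$ is a torsion subvariety of $A$.

\subsection{Geometric Bogomolov conjecture}

The statement to be proved is the following.

\begin{thm}[Xie--Yuan]\label{main}
Let $K$ be a finitely generated extension of positive transcendence degree of an algebraically closed field $k$, and let $A$ be an abelian variety over $\OK$. Every subvariety of $A$ with dense small points is special.
\end{thm}

Over number fields, the corresponding theorem is due to Ullmo \cite{Ull98} and Zhang \cite{Zha98}, who compared two equidistribution measures at an archimedean place. Gubler \cite{Gub07} carried their method over to abelian varieties with a totally degenerate place, and in \cite{Gub10} he described the canonical measures of arbitrary subvarieties by means of semistable alterations. Yamaki formulated the conjecture in \cite{Yam13}. Building on Gubler's description, he reduced it to abelian varieties with trivial trace and everywhere good reduction \cite{Yam16,Yam18}, and he proved it for curves and divisors \cite{Yam17}. In characteristic $0$, it was settled with the Betti map by Gao--Habegger \cite{GH19} for $\dim S=1$ and by Cantat--Gao--Habegger--Xie \cite{CGHX21} in general.

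The proof of Xie--Yuan \cite{XY22} lowers the transcendence degree to $1$, applies Yamaki's reduction, produces torsion points by bounding non-proper intersections, and ends with the Manin--Mumford conjecture.

Recently, Lin--Lu--Yap \cite{LLY26} found a proof without the Manin--Mumford conjecture, which reduces the problem to divisors. For divisors, they use the Gubler--Yamaki analysis of canonical measures and an extension of Moret-Bailly's key formula. Their induction passes to generic fibers over larger globally valued fields, and relies on Arakelov theory over adelic curves. It also yields uniform height gaps, which we do not consider.

We share the outline of \cite{LLY26}, but use none of these three tools. We work with the usual function field heights, and do not need the structure theory of canonical measures or an equidistribution theorem.

\subsection{Plan of proof}

In \S\ref{sec bundle}, we recall the formalism of heights and prove a proportionality statement. Suppose that $\oM$ and $\oN$ are nef adelic line bundles over a variety of dimension $d$, with big underlying line bundles, and that $\oM^{d+1}=\oM^d\cdot\oN=0$. Then they induce the same probability measures and proportional heights of divisors. This takes a few lines from the Hodge index theorem. Statements of this kind are usually obtained from equidistribution (cf.\ \cite{CLT09} and the ``height equidistribution'' of \cite{LLY26}). Our use of the index theorem is in the spirit of Yuan--Zhang \cite{YZ17}.

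In \S\ref{sec divisor}, we consider an ample prime divisor $D$ of height zero in an abelian variety $A$ of dimension $g\geq2$. As in \cite{Zha98,Gub07,Yam13}, we compare measures under the difference map $D^g\to A^{g-1}$. At a place of bad reduction, the Laurent expansion of a local equation of $D$ already gives a contradiction. If there is no such place, torsion translates of $D$ define a finite morphism $A\to\PP^g$ whose fibers over $\PP^g(k)$ have height zero. When $k$ is uncountable and the trace is trivial, there are too many such points. Linear systems attached to a divisor of height zero also appear in \cite{Yam17} and \cite{LLY26}.

In \S\ref{sec branch}, a subvariety $Z$ of height zero is mapped onto an abelian variety by a homomorphism which is generically finite on $Z$. Two sheets of this cover meet along a ramification divisor, so their difference contracts that divisor. The proportionality then forces the branch divisor to have height zero. The idea of finding a divisor of height zero as a contracted divisor on a Galois closure is in \cite{LLY26}, where an exceptional divisor of a birational morphism is used. Purity of ramification plays a similar role, in a different subject, in Castle's work \cite{Cas24}.

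In \S\ref{sec final}, we turn any counterexample into such a cover by the addition trick of Xie--Yuan. Both \cite{XY22} and \cite{LLY26} go on to study the fibers of the addition map. We keep its total space and repeat the trick until the relative dimension is $0$. Only products and images are taken, so the density of small points is automatic. This is why non-proper intersections and globally valued fields do not appear. Finally, we remove the trace by looking at fibers over constant points, following an idea of Yamaki \cite{Yam18}.

\subsection{Notation and terminology}

\begin{itemize}
\item Varieties are integral, and subvarieties are closed. The base field is $\OK$ unless another one is indicated.
\item Tensor products of line bundles are written additively.
\item Given finitely many objects over $\OK$, we tacitly choose a finite extension $K'/K$ over which they are defined, and write $S'$ for the normalization of $S$ in $K'$.
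\item A \emph{place} $v$ is a prime divisor of $S'$. It has an absolute value, trivial on $k$, and a weight $w_v>0$. These are normalized as in \cite[\S3]{Gub08}, so that the product formula holds and heights do not depend on $K'$.
\item $\CC_v$ is the completed algebraic closure of $K'_v$, and $Z_v^\an$ is the Berkovich space of a variety $Z$ over $\CC_v$.
\end{itemize}

\section{Adelic line bundles}\label{sec bundle}

The first two subsections list the standard facts on heights that we use. The last two prove Proposition \ref{proportional} and Lemma \ref{fiber}, on which the later sections rest.

\subsection{Intersection numbers and measures}

Let $Z$ be a projective variety of dimension $d\geq1$. A $\QQ$-line bundle over a projective model $\pi:\sZ\to S'$ of $Z$ induces a metric on its generic fiber at every place. The result is called a \emph{model} line bundle. A metrized line bundle $\oL$ is \emph{nef} if its metrics are limits of those induced by nef $\QQ$-line bundles over models, the convergence being uniform at finitely many places and stationary at the others. A difference of nef ones is \emph{integrable}. Model line bundles are integrable. We write $L$ for the line bundle underlying $\oL$.

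We need the following three facts; see \cite[\S\S2--3]{Gub08} unless another source is given.

\smallskip\noindent
(I1) Integrable line bundles have intersection numbers $\oL_0\cdots\oL_e\cdot Y$ with cycles $Y$ of dimension $e$. We omit $Y$ if $Y=Z$. For model line bundles and a subvariety $Y$ with closure $\sY$, the number is
$$\frac{1}{[K':K]}\,\sL_0\cdots\sL_e\cdot(\pi^*\sM_{S'})^{\dim S-1}\cdot\sY,$$
and in general it is the limit of these. It is symmetric and multilinear, satisfies the projection formula, and is non-negative if the $\oL_i$ are nef and $Y$ is effective.

\smallskip\noindent
(I2) If $\oL$ is nef and $L$ is big, there is a Radon probability measure $\mu_{\oL,v}=c_1(\oL)_v^d/L^d$ on $Z_v^\an$, the Chambert-Loir measure. It is determined by intersection numbers: for each $\varphi$ in a dense subset of $C(Z_v^\an)$, there are a model line bundle $\oP$ and a constant $c>0$, both independent of $\oL$, with
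$$\oL^d\cdot\oP/L^d=c\int\varphi\,d\mu_{\oL,v}.$$
If $f:Z'\to Z$ is surjective and generically finite, then $f_*\mu_{f^*\oL,v}=\mu_{\oL,v}$. The image of $\mu_{\oL^{\boxtimes n},v}$ under $(Z^n)_v^\an\to(Z_v^\an)^n$ is the $n$-fold product of $\mu_{\oL,v}$ (cf.\ \cite[\S2.8]{CL06}).

\smallskip\noindent
(I3) For $\oL$ as in (I2) and a nonzero section $s$ of an integrable line bundle $\oP$, the induction formula holds (cf.\ \cite[Th\'eor\`eme 4.1]{CLT09}, \cite[Theorem 3.1.13]{GuH17}):
$$\frac{\oL^d\cdot\dv(s)}{L^d}=\frac{\oL^d\cdot\oP}{L^d}+\sum_vw_v\int\log\|s\|_v\,d\mu_{\oL,v}.$$

\subsection{Canonical heights}

A symmetric line bundle $L$ over an abelian variety $A$, rigidified at $0$, has canonical metrics. The assignment $L\mapsto\oL$ is additive and commutes with pull-back by homomorphisms, and $\oL$ is nef if $L$ is ample (cf.\ \cite[\S3]{Gub07}). Line bundles over abelian varieties will always carry these metrics.

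Let $L$ be symmetric and ample. A subvariety $X\subset A$ of dimension $d$ has \emph{height zero} if $\oL^{d+1}\cdot X=0$. We quote two results.

\smallskip\noindent
(H1) A subvariety has height zero if and only if it has dense small points. This is a consequence of Zhang's inequalities \cite{Zha95}; for function fields, see \cite[Corollary 4.4]{Gub07}.

\smallskip\noindent
(H2) The points of height zero form the group $A(\OK)_\tor+\tr(A^{\OK/k}(k))$. This is part of the Lang--N\'eron theory (cf.\ \cite[Chapter 6, Theorem 5.4]{Lan83}, \cite[Theorem 9.15]{Con06}).

\smallskip
By (H1), having height zero does not depend on $L$. It holds for $A$ itself, and it is preserved by products, by images under homomorphisms, and by torsion translations. For an isogeny $\psi$, the subvariety $X$ has height zero if and only if $\psi(X)$ does.

Suppose that $X$ has height zero, and that $M_0,\dots,M_d$ are pull-backs to $A$ of symmetric and ample line bundles by homomorphisms. For large $n$, all $\oM_i$ and $n\oL-\oM_i$ are nef, so $0\leq\oM_0\cdots\oM_d\cdot X\leq n^{d+1}\oL^{d+1}\cdot X$. Hence
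\begin{equation}\label{mixed}
\oM_0\cdots\oM_d\cdot X=0.
\end{equation}

\subsection{A consequence of the Hodge index theorem}

\begin{pro}\label{proportional}
Let $Z$ be a projective variety of dimension $d\geq1$. Let $\oM,\oN$ be nef line bundles over $Z$ such that $M,N$ are big and
$$\oM^{d+1}=\oM^d\cdot\oN=0.$$
Then the following hold.
\begin{enumerate}
\item $\mu_{\oM,v}=\mu_{\oN,v}$ at every place $v$.
\item If $R\subset Z$ is a subvariety of codimension $1$ not contained in the singular locus, then $\oM^d\cdot R/M^d=\oN^d\cdot R/N^d$.
\end{enumerate}
\end{pro}

\begin{proof}
We claim that every model line bundle $\oP$ satisfies
\begin{equation}\label{eq prop}
\oM^d\cdot\oP/M^d=\oN^d\cdot\oP/N^d.
\end{equation}
Let $\oH$ be the model line bundle given by the pull-back of $\sM$, divided by the degree $\sM^{\dim S}$. Its underlying line bundle is trivial, and $\oH\cdot\oL_1\cdots\oL_d=L_1\cdots L_d$ for all integrable $\oL_j$. For $1\leq i\leq d$, consider the symmetric form
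$$\langle x,y\rangle=\oM^{d-i}\cdot\oN^{i-1}\cdot x\cdot y$$
on the real vector space with basis $\oM,\oN,\oH,\oP$.

This form has at most one positive eigenvalue. Indeed, that condition is closed, so by (I1) it is enough to check it for the intersection form against a product of $\dim\sZ-2$ nef classes on a projective variety $\sZ$ over $k$. For the same reason, these classes may be taken ample. Bertini's theorem then reduces the assertion to an integral surface, where it is the Hodge index theorem on a resolution.

Put $a_j=\oM^{d+1-j}\cdot\oN^j\geq0$. Assume that $a_{i-1}=a_i=0$, which is the hypothesis for $i=1$. Then
$$\langle\oM,\oM\rangle=\langle\oM,\oN\rangle=\langle\oH,\oH\rangle=0,\qquad\langle\oM,\oH\rangle=M^{d-i+1}\cdot N^{i-1}>0,$$
where the inequality holds because $M,N$ are nef and big. So $\oM,\oH$ span a hyperbolic plane, and the form is negative semidefinite on its orthogonal complement. This complement contains
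$$x=\oN-\frac{\langle\oN,\oH\rangle}{\langle\oM,\oH\rangle}\,\oM,$$
and $\langle x,x\rangle=a_{i+1}\geq0$. Therefore $a_{i+1}=0$, and $x$ lies in the kernel of the form. The equation $\langle x,\oP\rangle=0$ reads
$$\frac{\oM^{d-i}\cdot\oN^i\cdot\oP}{M^{d-i}\cdot N^i}=\frac{\oM^{d-i+1}\cdot\oN^{i-1}\cdot\oP}{M^{d-i+1}\cdot N^{i-1}}.$$
By induction this holds for $i=1,\dots,d$, which gives \eqref{eq prop}.

Part (1) follows from \eqref{eq prop} and (I2). For (2), blow up $Z$ along $R$. The hypotheses persist, and the preimage of $R$ is a Cartier divisor $\dv(s)$ whose push-forward to $Z$ is $R$. Give its line bundle any model metric, and write (I3) for both $\oM$ and $\oN$. The right-hand sides agree by \eqref{eq prop} and (1). The left-hand sides are the two sides of (2), by the projection formula.
\end{proof}

\subsection{Fibers over constant points}

\begin{lem}\label{fiber}
Let $X\subset A$ have height zero, and let $M$ be the pull-back to $A$ of a symmetric and ample line bundle by a homomorphism. Let $\phi:X\to\PP^m$ be given by sections $s_0,\dots,s_m$ of $M|_X$ without common zero. Suppose that there are real numbers $c_v$, almost all zero, such that
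$$\sum_vw_vc_v=0,\qquad\log\|s_i\|_v\leq c_v\ \text{ on }X_v^\an\ \text{ for all }i,v.$$
Then for $y\in\PP^m(k)$, every irreducible component of $\phi^{-1}(y)$ has height zero.
\end{lem}

\begin{proof}
Let $Y$ be such a component. Let $Z$ be minimal among the subvarieties of height zero with $Y\subset Z\subset X$, and suppose that $Z\neq Y$. Then $\phi(Z)\neq\{y\}$, so some $k$-linear combination $s$ of the $s_i$ vanishes on $Y$ but not on $Z$. It still satisfies $\log\|s\|_v\leq c_v$. By (I3) and \eqref{mixed},
$$\oL^{\dim Z}\cdot\dv(s|_Z)\leq0.$$
Thus all components of $\dv(s|_Z)$ have height zero. One of them contains $Y$, which contradicts the choice of $Z$.
\end{proof}

\section{Divisors of height zero}\label{sec divisor}

This section gives a direct proof of the following case of Yamaki's theorem \cite{Yam17}.

\begin{pro}\label{divisor}
Assume that $k$ is uncountable and that $A$ has trivial $\OK/k$-trace. Then every prime divisor of height zero in $A$ is a coset.
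\end{pro}

\subsection{Thin sets}

Let $A$ be any abelian variety of dimension $g$, with a symmetric and ample line bundle $L$. Fix a place $v$, work over $\CC_v$, and drop $v$ from the notation.

We recall Raynaud's uniformization (cf.\ \cite[\S1]{BL91}, \cite[\S4]{Gub10}). There is an extension
$$1\longrightarrow\GG_m^r\longrightarrow E\longrightarrow B\longrightarrow0$$
in which $B$ is an abelian variety of dimension $b=g-r$ with good reduction $\widetilde B$. There are also a proper continuous homomorphism $\val:E^\an\to\RR^r$ and a subgroup $\Gamma\subset E(\CC_v)$, mapped isomorphically by $\val$ onto a lattice, such that $A^\an=E^\an/\Gamma$. The quotient map $p:E^\an\to A^\an$ is a local isomorphism. The space $B^\an$ is covered by finitely many affinoids $V$, each the preimage of an affine open subset of $\widetilde B$, over which $E^\an$ is $V\times(\GG_m^r)^\an$ and $\val=(-\log|z_1|,\dots,-\log|z_r|)$. We say that $A$ has \emph{good reduction} at $v$ if $r=0$.

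Write $\red:E^\an\to B^\an\to\widetilde B$ for the reduction map. Call a compact set $\Omega\subset E^\an$ \emph{thin} if one of the following holds:
\begin{itemize}
\item[(a)] $\val(\Omega)$ lies in an affine hyperplane $H\subset\RR^r$;
\item[(b)] $\red(\Omega)$ lies in a Zariski closed subset $\Delta\subsetneq\widetilde B$.
\end{itemize}

\begin{lem}\label{null}
If $\Omega$ is thin, then $\mu_\oL(p(\Omega))=0$.
\end{lem}

\begin{proof}
We first find $t_1,t_2,\ldots\in E(\CC_v)$ such that each $p(t_i)$ is torsion, the $\val(t_i)$ are bounded, and no point lies in more than $g$ of the sets $\Omega+t_i$.

In case (a), take $\gamma\in\Gamma$ with $\val(\gamma)$ not parallel to $H$, and choose $t_i$ with $i\,t_i=\gamma$. The sets $\Omega+t_i$ are then disjoint.

In case (b), use torsion points of $E$. They have $\val=0$, and their reductions are Zariski dense in $\widetilde B$. So we can choose $t_i$ successively such that $\Delta+\red(t_i)$ contains no irreducible component of any intersection of the earlier translates. Then any $b+1$ of these translates have empty intersection.

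All the sets $\Omega+t_i$ lie in one compact set, on which the fibers of $p$ have bounded cardinality. Hence each point of $A^\an$ lies in a bounded number of the sets $p(\Omega)+p(t_i)$, and the sum of their measures is finite. On the other hand, $\mu_\oL$ is invariant under torsion translations, since $n^2\oL=[n]^*\oL$. So these sets all have the same measure, which must be $0$.
\end{proof}

\begin{lem}\label{cover}
For a prime divisor $D\subset A$, the set $p^{-1}(D^\an)$ is covered by countably many thin sets.
\end{lem}

\begin{proof}
The space $E^\an$ is a countable union of affinoids
$$U=V\times\{z:\val(z)\in[-n,n]^r\}.$$
On each of them, choose a nonzero analytic function vanishing on $p^{-1}(D^\an)$, and expand it as
$$\theta=\sum_{m\in I}a_mz^m,\qquad I\subset\ZZ^r,\quad0\neq a_m\in\mathcal O(V).$$
Let $\|a_m\|$ be the supremum norm. At a zero $x$ of $\theta$, no term of the series is strictly larger than all the others. Therefore either
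$$\|a_m\|\,|z^m(x)|=\|a_{m'}\|\,|z^{m'}(x)|\quad\text{for some }m\neq m'\text{ in }I,$$
or
$$|a_m(x)|\leq(1-1/j)\,\|a_m\|\quad\text{for some }m\in I\text{ and some integer }j\geq1.$$
Each of these countably many conditions defines a compact subset of $U$. Those of the first kind satisfy (a). Those of the second kind satisfy (b): after $a_m$ is scaled to have norm $1$, its reduction is a nonzero function vanishing at $\red(x)$.
\end{proof}

\subsection{Places of bad reduction}

\begin{lem}\label{bad}
Suppose that $g\geq2$ and that $A$ contains an ample prime divisor $D$ of height zero. Then $A$ has good reduction at every place.
\end{lem}

\begin{proof}
For any commutative group, put
$$\alpha(x_1,\dots,x_g)=(x_1-x_g,\dots,x_{g-1}-x_g).$$
As $D$ is ample, any $g$ translates of $D$ meet. Thus $\alpha:D^g\to A^{g-1}$ is surjective, and it is generically finite because both sides have dimension $g(g-1)$.

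Fix a place. Let $\nu$ be the measure of $\oL^{\boxtimes g}$ on $(D^g)^\an$, and let $\mu$ be the measure of $\oL^{\boxtimes(g-1)}$ on $(A^{g-1})^\an$. The variety $D^g$ has height zero. By \eqref{mixed}, Proposition \ref{proportional}(1) applies to $\oL^{\boxtimes g}$ and $\alpha^*\oL^{\boxtimes(g-1)}$ over $D^g$. Together with (I2), it gives $\alpha_*\nu=\mu$.

By Lemma \ref{cover}, there is a thin set $\Omega$ such that $p(\Omega)\cap D^\an$ has positive measure for $\mu_{\oL|_D}$. By (I2), the points of $(D^g)^\an$ whose $g$ projections all lie in $p(\Omega)$ form a set of positive $\nu$-measure. Since $p$ is a local isomorphism, each of these points lifts to the compact set
$$\Sigma=\{x\in(E^g)^\an:\text{ all $g$ projections of $x$ lie in }\Omega\}.$$
It follows that the image of $\alpha(\Sigma)\subset(E^{g-1})^\an$ in $(A^{g-1})^\an$ has positive $\mu$-measure.

Now suppose that $r>0$, so that $b<g$. We check that $\alpha(\Sigma)$ is thin in the uniformization $E^{g-1}$ of $A^{g-1}$. In case (a), its image under $\val$ lies in the hyperplane $(H-H)\times(\RR^r)^{g-2}$. In case (b), its reduction lies in $\alpha(\Delta^g)$, and
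$$\dim\alpha(\Delta^g)\leq g(b-1)<(g-1)b=\dim\widetilde B^{g-1}.$$
This contradicts Lemma \ref{null} for $A^{g-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{divisor}}

Let $D\subset A$ be a prime divisor of height zero which is not a coset. Divide $A$ and $D$ by the largest abelian subvariety stabilizing $D$. The trace remains trivial by Poincar\'e's reducibility theorem. Now $D$ has finite stabilizer, so it is ample (cf.\ \cite[\S6, Application 1]{Mum70}). Moreover $g=\dim A\geq2$, since $D$ is not a point. By Lemma \ref{bad}, $A$ has good reduction everywhere.

Let $\Theta$ be the sum of the divisors $D$ and $[-1]^*D$. Write $\Theta=\dv(s)$ for a section $s$ of the symmetric and ample line bundle $L=\mathcal O(\Theta)$. At each place $v$, the canonical metric of $L$ comes from a line bundle over the abelian scheme extending $A_{\CC_v}$. Let $\xi_v\in A_v^\an$ be the unique point reducing to the generic point of the special fiber. Then $\mu_{\oL,v}$ is the Dirac measure at $\xi_v$, translations fix $\xi_v$, and the norm of any section of a multiple of $L$ attains its maximum at $\xi_v$. Put $c_v=\log\|s(\xi_v)\|_v$, which is zero for almost all $v$. As $\oL^g\cdot\Theta=\oL^{g+1}=0$, formula (I3) gives
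$$\sum_vw_vc_v=0.$$

Write $\tau_a$ for the translation by $a$. Torsion points are Zariski dense, so we can choose torsion points $a_0,\dots,a_g$ such that the divisors $\tau_{a_i}^*\Theta$ have empty intersection. Take $n\geq1$ with $na_i=0$ for all $i$. By the theorem of the square, there are rational functions $f_i$ with
$$\dv(f_i)=n\,\tau_{a_i}^*\Theta-n\,\Theta.$$
The product $\prod_{j=0}^{n-1}\tau_{ja_i}^*f_i$ has trivial divisor, and we scale $f_i$ to make it equal to $1$. Evaluating at $\xi_v$, we get $|f_i(\xi_v)|=1$ for all $v$.

The sections $s_i=f_is^n$ of $nL$ therefore satisfy $\log\|s_i\|_v\leq nc_v$. They have no common zero, so they define a morphism $A\to\PP^g$. It is finite because $L$ is ample, and hence surjective. By Lemma \ref{fiber}, there is a point of height zero above every point of $\PP^g(k)$. By (H2), all these points are torsion. This is impossible, since $k$ is uncountable and $A(\OK)_\tor$ is countable. \qed

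\section{Branch divisors}\label{sec branch}

The next result is our passage from arbitrary codimension to codimension $1$.

\begin{pro}\label{branch}
Let $f:A\to A'$ be a homomorphism of abelian varieties. Let $Z\subset A$ be a subvariety of height zero such that $Z\to A'$ is surjective and generically finite. If $A'$ contains no prime divisor of height zero, then $Z$ is a coset.
\end{pro}

\subsection{Where two sheets meet}

\begin{lem}\label{sheets}
Let $f$ and $Z$ be as in the first two sentences of Proposition \ref{branch}. Let $\pi:W\to A'$ be a finite surjective morphism from a normal variety, and let $u,u':W\dashrightarrow Z$ be distinct rational maps with $fu=fu'=\pi$. If $u$ and $u'$ agree on a prime divisor $R\subset W$, then $\pi(R)$ has height zero.
\end{lem}

Both maps are defined at the generic point of $R$, since $W$ is normal and $Z$ is projective.

\begin{proof}
Replace $W$ by the closure of the graph of $(u,u')$, and $R$ by its strict transform. Nothing changes near the generic point of $R$, and $u,u':W\to Z$ become surjective and generically finite morphisms. The morphism $\delta=u-u':W\to A$ vanishes on $R$ but not on $W$, so it is not constant.

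Let $L,L'$ be symmetric and ample over $A,A'$. Put
$$d=\dim W,\qquad\oM=\pi^*\oL',\qquad\oN=\oM+\delta^*\oL.$$
Then $\oM,\oN$ are nef and $M,N$ are big. By the projection formula for $u$ and for $u'$, and by \eqref{mixed} for $Z$,
$$\oM^{d+1}=\oM^d\cdot u^*\oL=\oM^d\cdot u'^*\oL=0.$$
All terms in the parallelogram law
$$\delta^*\oL+(u+u')^*\oL=2\,u^*\oL+2\,u'^*\oL$$
are nef, so $\oM^d\cdot\delta^*\oL=0$ as well. Thus Proposition \ref{proportional}(2) applies. Since $\delta^*\oL$ is trivial on $R$, it gives
$$\frac{\oM^d\cdot R}{M^d}=\frac{\oN^d\cdot R}{N^d}=\frac{\oM^d\cdot R}{N^d}.$$

The denominators are different. Indeed, as $\delta$ is not constant, a positive multiple of $\delta^*L$ is represented by an effective divisor through a point where $\pi$ is quasi-finite. Some component of this divisor is not contracted by $\pi$, so $N^d-M^d\geq M^{d-1}\cdot\delta^*L>0$. We conclude that $\oM^d\cdot R=0$. As $R\to\pi(R)$ is generically finite, $\pi(R)$ has height zero.
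\end{proof}

\subsection{Proof of Proposition \ref{branch}}

We use two classical theorems. By the purity of the branch locus, a finite surjective morphism from a normal variety to a smooth variety is \'etale if it is \'etale in codimension $1$ (cf.\ \cite[X, 3.1]{SGA1}). By the Serre--Lang theorem, a connected finite \'etale cover of an abelian variety is an abelian variety (cf.\ \cite[\S18]{Mum70}).

Let $F$ be the normal closure of $\OK(Z)$ over $F_0=\OK(A')$, and let $F_s$ be the separable closure of $F_0$ in $F$. Put $G=\Aut(F/F_0)=\Gal(F_s/F_0)$. Let $W$ and $W_s$ be the normalizations of $A'$ in $F$ and $F_s$. The morphism $W\to W_s$ is a $G$-equivariant homeomorphism, and $W_s/G=A'$.

Suppose that $W_s\to A'$ is not \'etale. By purity, some prime divisor of $W_s$ has a non-trivial inertia group. Hence some $\sigma\neq1$ in $G$ fixes a prime divisor $R\subset W$ pointwise. The conjugates of $\OK(Z)$ generate $F$, so $\sigma$ is not the identity on one of them. This conjugate corresponds to a rational map $u:W\dashrightarrow Z$ over $A'$ with $u\sigma\neq u$. The maps $u$ and $u\sigma$ agree on $R$. By Lemma \ref{sheets}, the image of $R$ is a prime divisor of height zero in $A'$, contrary to the assumption.

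So $W_s\to A'$ is \'etale, and $W_s$ is an abelian variety. In characteristic $0$ we have $F=F_s$. In positive characteristic we have $F\subset F_s^{1/q}$ for some power $q$ of the characteristic, and $F_s^{1/q}$ is the function field of a Frobenius twist of $W_s$ because $\OK$ is perfect. In both cases there is a dominant rational map from an abelian variety to $Z\subset A$. A rational map between abelian varieties is a translate of a homomorphism, so $Z$ is a coset. \qed

\section{Proof of the geometric Bogomolov conjecture}\label{sec final}

We construct the covers to which Proposition \ref{branch} applies, settle the case of trivial trace, and then deduce Theorem \ref{main}.

\subsection{Lowering the relative dimension}

\begin{lem}\label{addition}
Let $B,C$ be abelian varieties with $B$ simple. Let $X\subset C\times B$ be a subvariety of height zero which surjects onto $C$ and is not a coset. Then there are a product $A'$ of copies of $C$ and $B$, and a subvariety $Z\subset A'\times B$ of height zero, such that $Z$ is not a coset and $Z\to A'$ is surjective and generically finite.
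\end{lem}

\begin{proof}
Put $b=\dim B$ and $e=\dim X-\dim C$. Then $0\leq e<b$, since $X\neq C\times B$. We argue by induction on $e$, allowing $C$ to vary. If $e=0$, take $Z=X$.

Let $e>0$. Let $X_n\subset C^n\times B$ be the image of $X^n$ under the homomorphism adding the coordinates in $B$, and put $e_n=\dim X_n-n\dim C$. We claim that $e_{n+1}>e_n$ whenever $e_n<b$.

Each fiber of $X_{n+1}\to C^{n+1}$ is the sum in $B$ of a fiber of $X_n\to C^n$ and a fiber of $X\to C$. So it contains $V+V'$ for a subvariety $V$ of dimension $e_n$ and a curve $V'$. If $\dim(V+V')=\dim V$, then $V+x=V+V'$ for all $x\in V'$, and $V'-V'$ stabilizes $V$. As $B$ is simple, this forces $V=B$. The claim follows.

Hence there is an $n\geq1$ with $e_n<b=e_{n+1}$. Put $C'=C^{n+1}\times B$. The isomorphism
$$(C^n\times B)\times(C\times B)\longrightarrow C'\times B,\qquad(c,x,c',x')\longmapsto\big((c,c',x+x'),\,x'\big)$$
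takes $X_n\times X$ to a subvariety $X'$ of height zero. It is not a coset, since a homomorphism maps it onto $X$. Its image in $C'$ is $X_{n+1}=C'$, and
$$\dim X'-\dim C'=e_n+e-b<e.$$
The induction hypothesis applies to $X'\subset C'\times B$.
\end{proof}

\subsection{The case of trivial trace}

By Poincar\'e's reducibility theorem, the abelian varieties of trivial $\OK/k$-trace are closed under products, abelian subvarieties, quotients and isogenies.

\begin{pro}\label{traceless}
Assume that $k$ is uncountable and that $A$ has trivial $\OK/k$-trace. Then every subvariety $X\subset A$ of height zero is a torsion subvariety.
\end{pro}

\begin{proof}
If $X$ is a coset $a+A_1$, its image in $A/A_1$ is a torsion point by (H2), so $X$ is a torsion subvariety. It remains to rule out subvarieties which are not cosets.

Take such an $X$ with $\dim A$ minimal. After an isogeny, $A=C\times B$, where $B$ is a simple factor of $A$ of the smallest dimension. By minimality, the image of $X$ in $C$ is $t+C_1$ for a torsion point $t$ and an abelian subvariety $C_1$. Then $X-(t,0)\subset C_1\times B$, so $C_1=C$, again by minimality.

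If $\dim B=1$, then $X$ is a prime divisor, and this contradicts Proposition \ref{divisor}.

If $\dim B\geq2$, take $Z\to A'$ as in Lemma \ref{addition}. All simple factors of $A'$ have dimension at least $2$, so $A'$ contains no coset of codimension $1$. By Proposition \ref{divisor}, it contains no prime divisor of height zero. By Proposition \ref{branch}, $Z$ is a coset, which is a contradiction.
\end{proof}

\subsection{Enlarging the constant field}

Let $k^*$ be an algebraically closed extension of $k$. Let $K^*$ be the function field of $S_{k^*}$, and choose its algebraic closure $\overline{K^*}$ to contain the domain $\OK\otimes_kk^*$. Intersection numbers, and hence heights, are unchanged by this extension. The following fact is well known.

\begin{lem}\label{enlarge}
If $A$ has trivial $\OK/k$-trace, then $A_{\overline{K^*}}$ has trivial $\overline{K^*}/k^*$-trace.
\end{lem}

\begin{proof}
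Suppose that $h:C_{\overline{K^*}}\to A_{\overline{K^*}}$ is a nonzero homomorphism, where $C$ is an abelian variety over $k^*$. Extend $C$ to an abelian scheme $\sC$ over a finitely generated $k$-algebra $R\subset k^*$. Then $h$ is defined over a finitely generated $\OK$-algebra $R'\subset\overline{K^*}$ containing $\OK\otimes_kR$. The image of $\Spec R'$ in $(\Spec R)_\OK$ contains a dense open subset, and hence a point $t\in(\Spec R)(k)$. Specializing $h$ at a $\OK$-point above $t$ gives a homomorphism $\sC_t\otimes_k\OK\to A$. It is nonzero by the rigidity of homomorphisms of abelian schemes. This contradicts the assumption.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $X\subset A$ have dense small points. By (H1), it has height zero. Put $A_0=A^{\OK/k}$, and let $A_1\subset A$ be a complement, up to isogeny, of the image of $\tr$. Then $A_1$ has trivial trace, and
$$A_{0,\OK}\times A_1\longrightarrow A,\qquad(x,y)\longmapsto\tr(x)+y$$
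is an isogeny. Replace $X$ by an irreducible component of its preimage which maps onto $X$. It suffices to prove that
\begin{equation}\label{product}
X=Y_\OK\times T
\end{equation}
for a subvariety $Y\subset A_0$ and a torsion subvariety $T\subset A_1$.

Let $L_0$ be a symmetric and very ample line bundle over $A_0$. Its canonical metrics are induced by the model $A_0\times_kS$. So every section in $H^0(A_0,L_0)$ has norm at most $1$ at all places, and Lemma \ref{fiber} applies to such sections with $c_v=0$.

Let $X_0$ be the image of $X$ in $A_{0,\OK}$, and put $m=\dim X_0$. Since $k$ is infinite, there are $m+1$ sections in $H^0(A_0,L_0)$ without common zero on $X_0$. They define a finite surjective morphism $X_0\to\PP^m$. The preimage of $\PP^m(k)$ is Zariski dense in $X_0$. It consists of points of height zero by Lemma \ref{fiber}, and so lies in $A_0(k)$ by (H2). Hence $X_0=Y_\OK$ for a subvariety $Y\subset A_0$.

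Let $T$ be the image of $X$ in $A_1$. Both the equality \eqref{product} and the assertion that $T$ is a torsion subvariety can be checked over $\overline{K^*}$, since all torsion points of $A_1$ are defined over $\OK$. By Lemma \ref{enlarge}, we may therefore assume that $k$ is uncountable.

For each $y\in Y(k)$, choose an irreducible component $\{y\}\times T_y$ of the fiber of $X$ over $y$. Then $\dim T_y\geq\dim X-\dim Y$. By Lemma \ref{fiber}, applied to $X$ and a basis of $H^0(A_0,L_0)$, this component has height zero. By Proposition \ref{traceless}, $T_y$ is a torsion subvariety.

There are only countably many torsion subvarieties of $A_1$, and $Y(k)$ is not covered by countably many proper closed subsets of $Y$. Hence a single torsion subvariety $T'$ equals $T_y$ for a Zariski dense set of points $y$. Then $Y_\OK\times T'\subset X$, and equality holds by comparing dimensions. Thus $T=T'$, and \eqref{product} is proved. \qed

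\end{document}
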